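\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\V{\Vert}

\keywords{$L_1$-spaces, bounded groups of operators, similarity problem, fixed point, affine Lipschitzian actions, Koml\'os' Theorem, property (T)}

\begin{document}

\title[Groups of operators on $L_1$]{Koml\'os' Theorem and the similarity problem for groups of operators on $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a group of operators on a real separable $L_1$-space, all of them of norm at most $K$. We prove that $\Gamma$ is similar to a group of isometries whenever $K<(1+\sqrt3)/2$. No amenability, positivity or continuity is assumed. The similarity is obtained as a fixed point, by applying Koml\'os' Theorem along the paths of a random walk. As a consequence, for every $L<(1+\sqrt 3)/2$, each affine uniformly $L$-Lipschitzian action of a Kazhdan group on an $L_1$-space has a fixed point, and only groups with the Haagerup property admit proper actions of this kind. The bound previously known for Kazhdan groups was $1+\epsilon$, with a non-explicit $\epsilon$ depending on the group. An example shows that the constant in the similarity theorem is optimal, both in $\ell_1$ and in $L_1([0,1])$.
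\end{abstract}

\maketitle

\section{Introduction}

The similarity problem asks when a bounded group of operators becomes a group of isometries after conjugation by one invertible operator. In Hilbert spaces it has been studied since the work of Sz.-Nagy, Day and Dixmier (see \cite{Pis}). There the answer is positive for amenable groups, whereas a small bound is of no help, because free groups have non-unitarizable representations with bound arbitrarily close to $1$. We will show that $L_1$-spaces behave in the opposite way. Even a finite cyclic group may fail to be similar to a group of isometries, but this cannot happen, for any group, if the bound is smaller than
$$
\kappa:=\frac{1+\sqrt3}{2}=1.366\ldots
$$

Our motivation comes from fixed point theory. Bader, Gelander and Monod \cite{BGM} proved that every isometric action of a Kazhdan group on an $L_1$-space has a fixed point. In contrast, Dru\c tu and Mackay \cite{DM} showed that every acylindrically hyperbolic group, with or without property (T), has affine uniformly $(2+\epsilon)$-Lipschitzian actions on $\ell_1$ with unbounded orbits. Proper affine uniformly Lipschitzian actions on $\ell_1$ are now known for all finitely generated groups with Property A \cite{GVZ}. As for small constants, an ultralimit argument in the manner of Fisher and Margulis gives, for each countable Kazhdan group $G$, some $\epsilon(G)>0$ such that its affine uniformly $(1+\epsilon(G))$-Lipschitzian actions on $L_1$ have bounded orbits \cite[Section 2]{DM}. This is the best bound we know of. It leaves open whether there is any constant greater than $1$ which is valid for all Kazhdan groups.

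In Section 2 we recall Koml\'os' Theorem and the representation of operators by kernels. Section 3 contains the main theorem: a group of operators on a real separable $L_1$-space whose norms are bounded by some $K<\kappa$ is similar to a group of isometries. We deduce that the above question has a positive answer, with the explicit constant $\kappa$. In Section 4 we show that the theorem fails for $K=\kappa$, so that the exact range of bounds which force similarity is determined. We do not claim that $\kappa$ is also optimal for the fixed point property of Kazhdan groups. The best constant for that problem lies in $[\kappa,2]$, and we have not been able to find it.

The proof has two parts. In the first one we attach to the group a representation by isometries, by selecting the largest atom of each kernel. This device goes back to Amir \cite{Am} and Cambern \cite{Ca}, and it was applied to convolution operators by Kalton and Wood \cite{KW}. The number $\kappa$ already appears in \cite{KW}, as the optimal bound below which an isomorphism between algebras $L_1(G)$ of abelian groups is isometric (see also \cite{Wo}). For a single operator on $L_1$, the proximity of near isometries to isometries is due to Alspach \cite{Al}.

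In the second part we find one operator which intertwines the two representations. Here we follow the method of Dom\'{\i}nguez Benavides and Jap\'on \cite{DBJ}, who obtained fixed points for affine Lipschitzian mappings without any compactness. They average an orbit, take an a.e. limit by Koml\'os' Theorem, and use the additivity of the $L_1$-norm to show that the limit is a definite improvement on the starting point. Averaging requires a single mapping, or at least an amenable group. We produce such a mapping on the space of paths of a random walk, carry out the argument of \cite{DBJ} in each fibre, and return to the group by a martingale argument of the kind familiar from Furstenberg's boundary theory.

\section{Preliminaries}

All Banach spaces are real. A group of operators is a subgroup of the group of invertible bounded operators, whose identity is denoted by $I$. We begin with Koml\'os' Theorem.

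\begin{theorem}\cite{Kom}\label{komlos}
If $\lambda$ is a finite measure, each bounded sequence in $L_1(\lambda)$ has a subsequence whose arithmetic means converge $\lambda$-a.e. to an element of $L_1(\lambda)$.
\end{theorem}

If a bounded sequence $(u_k)$ in $L_1(\lambda)$ converges a.e. to $u$, then
$$
\limsup_k\V u_k-v\V=\limsup_k\V u_k-u\V+\V u-v\V\qquad\mbox{for all }v\in L_1(\lambda).\eqno(\ast)
$$
To see this, apply dominated convergence to $|u_k-v|-|u_k-u|$, whose modulus is at most $|u-v|$.

\medskip

Every nonzero separable $L_1$-space is isometric to $L_1(\mu)$ for a probability measure $\mu$ on a standard Borel space $X$. We denote by $M(X)$ the space of finite signed Borel measures, and we regard $L_1(\mu)$ as the subspace of those which are absolutely continuous with respect to $\mu$. A \emph{kernel} is a bounded map $x\mapsto T_x\in M(X)$ such that $x\mapsto T_x(B)$ is Borel for each Borel set $B$. It defines an operator $T\nu=\int T_x\,d\nu(x)$ on $M(X)$, with $T\delta_x=T_x$ and $\V T\V=\sup_x\V T_x\V$.

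\begin{lem}\label{kernels}
Let $\Gamma$ be a countable group of operators on $L_1(\mu)$ of norm at most $K$. After a null set is removed from $X$, the action of $\Gamma$ extends to an action on $M(X)$ by kernel operators of norm at most $K$. Moreover, if $\mu(N)=0$ and $g\in\Gamma$, then $|g\delta_x|(N)=0$ for a.e. $x$.
\end{lem}

\begin{proof}
We can start with a compact metric space $X$. Every operator $T:L_1(\mu)\to M(X)=C(X)^*$ is given by a kernel with $\V T_x\V\le\V T\V$, which is unique up to a null set \cite[VI.8.6]{DS}. Suppose that $T$ takes values in $L_1(\mu)$ and that $\mu(N)=0$. For each Borel set $B$ we have $T_x(B\cap N)=0$ a.e. Letting $B$ run over a countable generating algebra we get $|T_x|(N)=0$ a.e.

Choose a kernel for each $g\in\Gamma$. By uniqueness, there is a Borel null set $N_0$ outside which $I_x=\delta_x$ and $(hg)_x=\int h_y\,dg_x(y)$ for all $g,h\in \Gamma$. The sets
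$$
N_{j+1}=N_j\cup\{x:\ |g_x|(N_j)>0\mbox{ for some }g\in\Gamma\}
$$
are null, and it suffices to remove their union.
\end{proof}

We write $g(x,y)=(g\delta_x)(\{y\})$. This is a Borel function on $X\times X$, and
\begin{equation}\label{product}
(hg)(x,z)=\int h(y,z)\,d(g\delta_x)(y).
\end{equation}

\section{Main result}

Until the statement of Theorem \ref{main}, $\Gamma$ is a countable group of operators on $L_1(\mu)$, extended to $M(X)$ as in Lemma \ref{kernels}, and $K=\sup_{g\in\Gamma}\V g\V<\sqrt2$. Notice that $K\ge1$ and that $\V g\nu\V\ge\V\nu\V/K$ for all $g$ and $\nu$.

\begin{definition}
A point $y$ is a \emph{dominant atom} of $\nu\in M(X)$ if $|\nu(\{y\})|>1/\sqrt2$. We define
$$
d=d(\Gamma)=\sup\{|g(x,y)|:\ g\in\Gamma,\ x,y\in X,\ y\mbox{ is not a dominant atom of }g\delta_x\}.
$$
\end{definition}

Since $K<\sqrt2$, no measure $g\delta_x$ has two dominant atoms. The first lemma shows that each of them has one.

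\begin{lem}\label{atoms}
For every $g\in\Gamma$ there is a Borel isomorphism $t_g$ of $X$ such that $t_gx$ is the dominant atom of $g\delta_x$ for all $x$. Put $m_g(x)=g(x,t_gx)$. Then $|m_g(x)|\ge1/K$, $d\le K-1/K$, $t_{g^{-1}}=t_g^{-1}$, and for all $g,h\in\Gamma$ and $x\in X$
\begin{equation}\label{error}
\big|(hg)(x,t_ht_gx)-m_h(t_gx)\,m_g(x)\big|\le d\,\big(K-|m_g(x)|\big).
\end{equation}
\end{lem}

\begin{proof}
Fix $g$ and $y$. By \eqref{product}, $1=\int g(x,y)\,d(g^{-1}\delta_y)(x)$, so that
$$
\sup_x|g(x,y)|\ge 1/K>1/\sqrt2.
$$
Assume that $y$ is dominant for both $g\delta_x$ and $g\delta_{x'}$, where $x\neq x'$, and set
$$
\nu=\frac{\delta_x}{g(x,y)}-\frac{\delta_{x'}}{g(x',y)}.
$$
Then $\V\nu\V<2\sqrt2$. The two atoms at $y$ cancel in $g\nu$, whence $\V\nu\V/K\le\V g\nu\V\le K\V\nu\V-2$. This gives $2\le(K-1/K)\V\nu\V<2$, which is absurd. Thus $y$ is the dominant atom of $g\delta_x$ for exactly one $x$, and $|g(x,y)|\ge1/K$ for this $x$.

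It follows that the Borel set $\{(x,y):|g(x,y)|>1/\sqrt2\}$ is the graph of a bijection $t_g$ from a set $Y\subset X$ onto $X$. By the Lusin--Souslin Theorem, $Y$ is Borel and $t_g$ is a Borel isomorphism. The operator $W\nu=(t_g)_*(m_g\nu)$ maps $M(Y)$ onto $M(X)$, with $\V W^{-1}\V\le K$, and $\V g-W\V\le K-1/K$ on $M(Y)$. As $K(K-1/K)<1$, the operator $g$ also maps $M(Y)$ onto $M(X)$. But $g$ is injective on $M(X)$, so $Y=X$. In particular $d\le K-1/K$.

To get \eqref{error}, take $z=t_ht_gx$ in \eqref{product} and separate the point $y=t_gx$. For all other $y$ we have $t_hy\ne z$, and hence $|h(y,z)|\le d$. Finally, \eqref{error} with $h=g^{-1}$ yields
$$
|I(x,t_{g^{-1}}t_gx)|\ge K^{-2}-(K-1/K)^2>0,
$$
that is, $t_{g^{-1}}t_gx=x$.
\end{proof}

The bound $d\le K-1/K$ is too crude for our purposes. We improve it by comparing $g$ with its inverse.

\begin{lem}\label{half}
If $K<\kappa$, then $d<1/2$.
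\end{lem}

\begin{proof}
We may suppose that $d>0$. Let $\beta>0$ be the modulus of a non-dominant atom of some $g\delta_x$. Put $y=t_gx$, $a=|m_g(x)|$ and $b=|m_{g^{-1}}(y)|$, so that $a+\beta\le K$. Write
$$
g^{-1}\delta_y=m_{g^{-1}}(y)\delta_x+\nu,\qquad \V\nu\V\le K-b.
$$
Then $g\nu=\delta_y-m_{g^{-1}}(y)\,g\delta_x$. Looking at two atoms of this measure we find
$$
1-ab+b\beta\le\V g\nu\V\le K(K-b),
$$
and therefore
$$
2b\beta\le b(K-a+\beta)\le K^2-1.
$$
On the other hand, \eqref{error} for the product $gg^{-1}$ at the point $y$ gives $1-ab\le d(K-b)$. Thus
$$
b(K-\beta-d)\ge b(a-d)\ge1-dK>0.
$$
Eliminating $b$ we obtain $(K^2-1)(K-\beta-d)\ge2\beta(1-dK)$. Since $\beta$ can be taken arbitrarily close to $d$, the same inequality holds with $\beta=d$, and then it simplifies to
$$
d^2+(K-d)^2\ge1.
$$
The function $s\mapsto s^2+(K-s)^2$ decreases on $[0,K/2]$, and $d\le K-1/K<K/2$. If $d\ge1/2$, it would follow that $1/4+(K-1/2)^2\ge1$, which means $K\ge\kappa$.
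\end{proof}

Let $s_g(x)\in\{-1,1\}$ be the sign of $m_g(x)$.

\begin{lem}\label{action}
If $K<\kappa$, then $t_{hg}=t_ht_g$ and $s_{hg}(x)=s_h(t_gx)s_g(x)$ for all $g,h\in\Gamma$ and $x\in X$.
\end{lem}

\begin{proof}
Suppose that $t_ht_gx_0\ne t_{hg}x_0$. Put $g_1=g$, $g_2=h$, $g_3=(hg)^{-1}$, and extend this to a sequence $(g_j)_{j\in\mathbb Z}$ of period $3$. Then $g_{j+2}g_{j+1}g_j=I$ for all $j$. Define $(x_j)_{j\in\mathbb Z}$ by $x_j=t_{g_j}x_{j-1}$. We have $x_3\neq x_0$ and, the maps $t_{g_j}$ being bijective, $x_{j+3}\ne x_j$ for every $j$. Set
$$
a_j=|m_{g_j}(x_{j-1})|,\qquad b_j=|m_{g_j^{-1}}(x_j)|.
$$
We use \eqref{error} with $d$ replaced by $1/2$, as Lemma \ref{half} allows. For the products $g_j^{-1}g_j$ and $g_jg_j^{-1}$ it gives
\begin{equation}\label{lower}
a_j(2b_j-1)\ge2-K,\qquad b_j(2a_j-1)\ge2-K.
\end{equation}
Next, $g_{j+1}g_j=g_{j-1}^{-1}$, so the dominant atom of $g_{j+1}g_j\delta_{x_{j-1}}$ is $x_{j-2}$, which differs from $x_{j+1}$. Hence $a_ja_{j+1}-(K-a_j)/2\le1/2$. In the same way, the dominant atom of $g_j^{-1}g_{j+1}^{-1}\delta_{x_{j+1}}$ is $x_{j+2}\ne x_{j-1}$. These two facts lead to
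\begin{equation}\label{upper}
a_j(2a_{j+1}+1)\le1+K,\qquad b_{j+1}(2b_j+1)\le1+K.
\end{equation}

The condition $K<\kappa$ says exactly that
$$
q:=\frac{2-K}{1+K-\sqrt3}>1.
$$
If $a_j\ge\sqrt3/2$, then \eqref{upper} gives $2a_{j+1}-1\le(1+K-\sqrt3)/a_j$, and \eqref{lower} gives $b_{j+1}\ge qa_j$. Symmetrically, $b_{j+1}\ge\sqrt3/2$ implies $a_j\ge qb_{j+1}$. Either assumption therefore implies the other, and leads to $a_j\ge q^2a_j$, which is false. So all the numbers $a_j$, $b_j$ are less than $\sqrt3/2$. But then \eqref{lower} yields
$$
2-K<\frac{\sqrt3}{2}(\sqrt3-1)=2-\kappa,
$$
a contradiction. This proves that $t_{hg}=t_ht_g$.

Now \eqref{error} reads $|m_{hg}(x)-m_h(t_gx)m_g(x)|\le(K-1/K)/2<1/2$. Since $|m_h(t_gx)m_g(x)|\ge K^{-2}>1/2$, the assertion about signs follows.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{main}
Let $\Gamma$ be any group of operators on a separable $L_1$-space. If
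$$
K=\sup_{g\in\Gamma}\V g\V<\frac{1+\sqrt3}{2},
$$
then there is an invertible operator $U$ such that $U^{-1}gU$ is an isometry for every $g\in\Gamma$, and
$$
\V U\V\,\V U^{-1}\V\le\frac{3K^2-2}{2-K^2}.
$$
\end{theorem}

\begin{proof}
The group $\Gamma$ has a countable subgroup which is dense in the strong operator topology, and strong limits of isometries preserve the norm. So we assume that $\Gamma$ is countable, and we keep the previous notation. By the last assertion of Lemma \ref{kernels}, the maps $t_g$ preserve the class of $\mu$-null sets. By Lemma \ref{action},
$$
\rho(g)\nu=(t_g)_*(s_g\nu)
$$
defines a representation of $\Gamma$ by isometries of $L_1(\mu)$. We look for an invertible $U$ with $gU=U\rho(g)$. Fix numbers $w(g)=w(g^{-1})>0$, for $g\in\Gamma$, whose sum is $1$.

\medskip

\emph{Step 1. A random walk.} The maps $t_g$ need not preserve $\mu$, so we use the Metropolis rule to get a walk which does. Define Borel functions $p(\cdot,g)$ by
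$$
p(\cdot,g)\,\mu=w(g)\big(\mu\wedge(t_g^{-1})_*\mu\big)\quad(g\ne I),\qquad p(\cdot,I)=1-\sum_{g\neq I}p(\cdot,g).
$$
They are positive a.e., and $(t_g)_*(p(\cdot,g)\mu)=p(\cdot,g^{-1})\mu$ for all $g$. Consequently,
\begin{equation}\label{stationary}
\sum_g(t_g)_*\big(p(\cdot,g)\mu\big)=\mu.
\end{equation}
For $z=(x,\gamma_1,\gamma_2,\dots)\in Z:=X\times\Gamma^{\mathbb N}$ we write $x_0=x$ and $x_n=t_{\gamma_n}x_{n-1}$. Let $P$ be the probability on $Z$ under which $x$ has law $\mu$ and, given $x,\gamma_1,\dots,\gamma_n$, the step $\gamma_{n+1}$ has law $p(x_n,\cdot)$. By \eqref{stationary}, the shift $\theta z=(x_1,\gamma_2,\gamma_3,\dots)$ preserves $P$.

\medskip

\emph{Step 2. A single mapping on an $L_1$-space.} Consider the positive kernel $Q\delta_x=\sum_gw(g)|g\delta_x|$, and put
$$
\lambda_x=\sum_{k\ge0}(2K)^{-k}Q^k\delta_x,\qquad V_x=\{\nu\in M(X):\nu\ll\lambda_x\}\cong L_1(\lambda_x).
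$$
Since $Q\lambda_x\le2K\lambda_x$, the space $V_x$ is invariant under $Q$ and under $\Gamma$. It contains $\delta_x$ and $\delta_{t_gx}$, so $V_{t_gx}\subset V_x$, and equality holds by symmetry. Moreover, $\int\lambda_x\,d\mu(x)\ll\mu$ by Lemma \ref{kernels}.

Let $E$ be the $L_1$-space of the finite measure $d\lambda_x(y)\,dP(z)$ on $Z\times X$. We view its elements as measurable families of measures $f(z)\in V_x$, where $x$ always denotes the first coordinate of $z$. The norm of $f$ in $E$ is $\int\V f(z)\V\,dP$. We also write $\V f\V_\infty$ for the essential supremum of $\V f(z)\V$. Define $S:E\to E$ by
$$
(Sf)(z)=s_{\gamma_1}(x)\,\gamma_1^{-1}f(\theta z).
$$
By Lemma \ref{action}, $(S^nf)(z)=A_n(z)f(\theta^nz)$, where
$$
A_n(z)=s_h(x)\,h^{-1},\qquad h=\gamma_n\cdots\gamma_1.
$$
In particular, $A_n(z)$ and its inverse have norm at most $K$.

Put $R=2(K-1/K)$, so that $R<K$, and consider the closed convex $S$-invariant set
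$$
C=\{f\in E:\ \V(S^nf)(z)-K\delta_x\V\le R\ \mbox{ a.e., for all }n\ge0\}.
$$
It contains the family $f(z)=\delta_x$. Indeed, in this case $(S^nf)(z)=s_h(x)h^{-1}\delta_{t_hx}$. This measure has norm at most $K$, and its mass $\alpha$ at $x$ satisfies $\alpha\ge1/K$ because $s_h(x)s_{h^{-1}}(t_hx)=1$. So its distance to $K\delta_x$ is at most $2(K-\alpha)\le R$.

\medskip

\emph{Step 3. The mapping $S$ has a fixed point in $C$.} For $f\in C$ let
$$
D(f)=\sup_n\V S^nf-f\V_\infty\le2R.
$$
We claim that there is $f'\in C$ with
\begin{equation}\label{claim}
\V f'-f\V_\infty\le D(f),\qquad D(f')\le(K^2-1)D(f).
\end{equation}
Apply Theorem \ref{komlos} in $E$ to the averages $(Sf+\dots+S^kf)/k$. We obtain a sequence $(u_k)$ in the convex hull of the orbit of $f$ which converges a.e. to some $f'\in E$. Each $S^n$ moves the $k$-th average by at most $2nR/k$ in the norm $\V\cdot\V_\infty$, and so
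\begin{equation}\label{afps}
\lim_k\V S^nu_k-u_k\V_\infty=0\qquad\mbox{for every }n.
\end{equation}
By Fubini's Theorem, for a.e. $z$ the densities of $u_k(z)$ converge $\lambda_x$-a.e. to the density of $f'(z)$. Set $\sigma(z)=\limsup_k\V u_k(z)-f'(z)\V$. Then $(\ast)$ shows that, for a.e. $z$,
\begin{equation}\label{fibre}
\limsup_k\V u_k(z)-v\V=\sigma(z)+\V f'(z)-v\V\qquad\mbox{for all }v\in V_x.
\end{equation}
The choices $v=f(z)$ and $v=K\delta_x$ give
\begin{equation}\label{location}
\sigma(z)+\V f'(z)-f(z)\V\le D(f),\qquad\sigma(z)+\V f'(z)-K\delta_x\V\le R.
\end{equation}
The choice $v=(S^nf')(z)$, together with \eqref{afps}, gives
\begin{align*}
\sigma(z)+\V f'(z)-(S^nf')(z)\V&=\limsup_k\big\V A_n(z)\big(u_k(\theta^nz)-f'(\theta^nz)\big)\big\V\\
&\le K\sigma(\theta^nz).
\end{align*}
To estimate the last term, use \eqref{fibre} at the point $\theta^nz$ with $v=A_n(z)^{-1}f'(z)$, which belongs to $V_x=V_{x_n}$. By \eqref{afps} again,
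\begin{align*}
\sigma(\theta^nz)&\le\limsup_k\V u_k(\theta^nz)-A_n(z)^{-1}f'(z)\V\\
&\le K\limsup_k\V(S^nu_k)(z)-f'(z)\V=K\sigma(z).
\end{align*}
Hence
$$
\V(S^nf')(z)-f'(z)\V\le(K^2-1)\,\sigma(z)\qquad\mbox{a.e., for every }n.
$$
As $K^2-1<1$, the second inequality in \eqref{location} shows that $f'\in C$, and the first one proves \eqref{claim}.

If we iterate the passage from $f$ to $f'$, we get a sequence in $C$ which is Cauchy for $\V\cdot\V_\infty$ and along which $D$ tends to $0$. Its limit $F\in C$ satisfies $SF=F$.

\medskip

\emph{Step 4. The similarity.} Let $F_n\in E$ be the result of integrating $F$ over the steps $\gamma_{n+1},\gamma_{n+2},\dots$, given $x,\gamma_1,\dots,\gamma_n$. Thus $F_n$ is the conditional expectation of the function $F(z,y)$ with respect to the variables $x,y,\gamma_1,\dots,\gamma_n$. By the martingale convergence theorem, $F_n\to F$ in $E$. The family $F_0$ depends only on $x$, and we denote it by $U_x$. From $F=S^nF$ and the Markov property we get $F_n(z)=A_n(z)U_{x_n}$. Since $\theta$ preserves $P$,
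\begin{align*}
K\V F_{n+1}-F_n\V_E&\ge\int\V s_{\gamma_{n+1}}(x_n)\gamma_{n+1}^{-1}U_{x_{n+1}}-U_{x_n}\V\,dP\\
&=\sum_g\int\V s_g(x)g^{-1}U_{t_gx}-U_x\V\,p(x,g)\,d\mu(x).
\end{align*}
The last expression does not depend on $n$, so it is $0$. Therefore
\begin{equation}\label{intertwine}
gU_x=s_g(x)\,U_{t_gx}\qquad\mbox{a.e., for every }g\in\Gamma.
\end{equation}
Because $F\in C$, we also have $\V U_x-K\delta_x\V\le R$ a.e.

Define $U\nu=\int U_x\,d\nu(x)$ for $\nu\in L_1(\mu)$. Since $U_x\ll\lambda_x$ and $\int\lambda_x\,d\mu\ll\mu$, this operator maps $L_1(\mu)$ into itself. It satisfies $\V U-KI\V\le R<K$, so it is invertible and
$$
\V U\V\,\V U^{-1}\V\le\frac{K+R}{K-R}=\frac{3K^2-2}{2-K^2}.
$$
Finally, \eqref{intertwine} says that $gU=U\rho(g)$.
\end{proof}

The theorem can also be read as a stability result under renormings.

\begin{cor}
Let $Y$ be a Banach space whose Banach--Mazur distance to a separable space $L_1(\mu)$ is less than $\kappa$. Then there is an isomorphism $J:Y\to L_1(\mu)$ such that $JTJ^{-1}$ is an isometry for every surjective linear isometry $T$ of $Y$.
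\end{cor}

\begin{proof}
Choose an isomorphism $J_0$ with $\V J_0\V\V J_0^{-1}\V<\kappa$, apply Theorem \ref{main} to the group of all operators $J_0TJ_0^{-1}$, and take $J=U^{-1}J_0$.
\end{proof}

We turn to affine actions. Let $G$ be a second countable locally compact group. We need two known facts about its continuous isometric actions on $L_1$-spaces. If $G$ has property (T), every such action has a fixed point \cite[Corollary D]{BGM}. If some such action is metrically proper, then $G$ has the Haagerup property \cite{CDH}.

\begin{cor}\label{kazhdan}
Let a second countable locally compact group $G$ act continuously by affine $L$-Lipschitzian mappings on $L_1(\mu)$, where $\mu$ is an arbitrary measure. Assume that
$$
L<\frac{1+\sqrt3}{2}.
$$
If $G$ has property (T), the action has a fixed point. If the action is metrically proper, $G$ has the Haagerup property.
\end{cor}

\begin{proof}
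Let $G_0$ be a countable dense subgroup of $G$. Starting with $Y_0=\{0\}$, let $Y_{n+1}$ be the closed vector sublattice generated by $G_0\cdot Y_n$. The closure $Y$ of $\bigcup_nY_n$ is a separable closed sublattice, so it is isometric to a separable $L_1$-space by Kakutani's representation theorem. It is invariant under $G_0$ and, by continuity, under $G$. The linear parts of the action form a group of operators on $Y$ of norm at most $L$. By Theorem \ref{main}, the action on $Y$ is conjugate, through an invertible operator, to a continuous affine isometric action. Conjugation preserves both properness and the existence of fixed points, so the two facts above apply.
\end{proof}

\section{Some sharp examples}

We first check that the constant in Theorem \ref{main} cannot be improved, even for a cyclic group of order $12$.

\begin{example}\label{rotation}
Let $Y=L_1(\mu)\oplus_1L_1(\mu)$, where $L_1(\mu)$ is nonzero and separable. The spaces $\ell_1^2$, $\ell_1$ and $L_1([0,1])$ are all of this form. Consider the rotation through $\pi/6$,
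$$
T(f_1,f_2)=\Big(\frac{\sqrt3}{2}f_1-\frac12f_2,\ \frac12f_1+\frac{\sqrt3}{2}f_2\Big).
$$
Then $\V T^n\V=|\cos(n\pi/6)|+|\sin(n\pi/6)|$ takes only the values $1$ and $\kappa$. Suppose that $T$ is similar to an isometry $W$ of $Y$. From $T^2+I=\sqrt3\,T$ we get $W^2+I=\sqrt3\,W$, so that
$$
W^2\delta_x+\delta_x=\sqrt3\,W\delta_x\qquad\mbox{for a.e. }x.
$$
By Lemma \ref{atoms} with $K=1$, each $W^n\delta_x$ is plus or minus a point mass. Hence the left-hand side has norm $0$ or $2$, while the right-hand side has norm $\sqrt3$. This contradiction shows that Theorem \ref{main} fails for $K=\kappa$.

Lemmas \ref{half} and \ref{action} break down at the same point. In this example $d=1/2$, and $t_T$ is the identity although $t_{T^2}$ interchanges the two summands.
\end{example}

The next example, which is classical, shows that $L_1$ cannot be replaced by its subspaces, whatever constant greater than $1$ is used.

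\begin{example}
The space $\ell_2$ embeds isometrically in $L_1([0,1])$. The free group on two generators has a bounded non-unitarizable representation of the form
$$
g\mapsto\begin{pmatrix}u(g)&\Delta(g)\\0&u(g)\end{pmatrix},
$$
where $u$ is the regular representation \cite[Chapter 2]{Pis}. Replacing $\Delta$ by $\epsilon\Delta$ gives a similar representation, whose bound tends to $1$ as $\epsilon\to0$. None of these representations is similar to an isometric one.
\end{example}

Finally, we compare Corollary \ref{kazhdan} with the known obstructions.

\begin{example}
The following action is taken from \cite{DM}. An infinite countable group $G$ acts by translations, isometrically and without fixed points, on the affine hyperplane $\{f\in\ell_1(G):\sum_g f(g)=1\}$. Deleting the coordinate at the identity maps this hyperplane affinely onto a copy of $\ell_1$, and it multiplies distances by a factor between $1/2$ and $1$. Thus $G$ has an affine uniformly $2$-Lipschitzian action on $\ell_1$ with no fixed point.

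Let $L_0$ be the supremum of the numbers $L$ such that every affine uniformly $L$-Lipschitzian action of a countable Kazhdan group on an $L_1$-space has a fixed point. This example and Corollary \ref{kazhdan} give
$$
\frac{1+\sqrt3}{2}\le L_0\le2.
$$
The same bounds hold if fixed points are replaced by bounded orbits, in view of the $(2+\epsilon)$-Lipschitzian actions of \cite{DM}. Whether $L_0=2$ remains open. By Example \ref{rotation}, a proof cannot proceed by conjugating the action to an isometric action on the same space.
\end{example}

\begin{thebibliography}{99}

\bibitem{Al} D. E. Alspach, \emph{Small into isomorphisms on $L_p$ spaces}, Illinois J. Math. 27 (1983), 300--314.

\bibitem{Am} D. Amir, \emph{On isomorphisms of continuous function spaces}, Israel J. Math. 3 (1965), 205--210.

\bibitem{BGM} U. Bader, T. Gelander and N. Monod, \emph{A fixed point theorem for $L^1$ spaces}, Invent. Math. 189 (2012), 143--148.

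\bibitem{Ca} M. Cambern, \emph{On isomorphisms with small bound}, Proc. Amer. Math. Soc. 18 (1967), 1062--1066.

\bibitem{CDH} I. Chatterji, C. Dru\c tu and F. Haglund, \emph{Kazhdan and Haagerup properties from the median viewpoint}, Adv. Math. 225 (2010), 882--921.

\bibitem{DBJ} T. Dom\'{\i}nguez Benavides and M. A. Jap\'on, \emph{Koml\'os' Theorem and the fixed point property for affine mappings}, arXiv preprint, September 2017.

\bibitem{DM} C. Dru\c tu and J. M. Mackay, \emph{Actions of acylindrically hyperbolic groups on $\ell^1$}, arXiv:2309.12915.

\bibitem{DS} N. Dunford and J. T. Schwartz, \emph{Linear Operators, Part I}, Interscience, New York, 1958.

\bibitem{GVZ} C. Gartland, I. Vergara and T. Zheng, \emph{$L_1$ actions and embeddings of Property A spaces}, arXiv:2606.17346.

\bibitem{KW} N. J. Kalton and G. V. Wood, \emph{Homomorphisms of group algebras with norm less than $\sqrt2$}, Pacific J. Math. 62 (1976), 439--460.

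\bibitem{Kom} J. Koml\'os, \emph{A generalization of a problem of Steinhaus}, Acta Math. Acad. Sci. Hungar. 18 (1967), 217--229.

\bibitem{Pis} G. Pisier, \emph{Similarity Problems and Completely Bounded Maps}, 2nd ed., Lecture Notes in Math. 1618, Springer, Berlin, 2001.

\bibitem{Wo} G. V. Wood, \emph{Small isomorphisms between group algebras}, Glasgow Math. J. 33 (1991), 21--28.

\end{thebibliography}

\end{document}
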